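\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\IMP}{\Rightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cut}{{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RO}{RO}
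\DeclareMathOperator{\Fn}{Fn}

\title[Regular epimorphic extensions of $C(X)$]{Regular epimorphic extensions of rings of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Tychonoff space $X$ is an \emph{RG-space} if the inclusion $C(X)\into C(X_\delta)$ is an epimorphism of rings, where $X_\delta$ is the $G_\delta$-modification of $X$. We settle two problems on the structure of these spaces that go back to work of Henriksen, Raphael and Woods.

First, we prove that every RG-space has finite Krull $z$-dimension and finite regularity degree. In fact, for every Tychonoff space, the regularity degree equals the $z$-dimension plus one. Second, we construct in ZFC a realcompact RG-space with no almost P-points.

We also show that the existence of a non-scattered space $X$ for which $C(X)\into\R^X$ is an epimorphism is equiconsistent with the existence of a measurable cardinal.
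\end{abstract}

\maketitle

\section{Introduction}

Continuous functions can determine discontinuous ones in a purely algebraic way. For example, if $X=\N\cup\{\infty\}$ is a convergent sequence, two ring homomorphisms defined on $\R^X$ are equal as soon as they agree on the continuous functions. That is, the inclusion
\[
C(X)\into \R^X
\]
is an epimorphism of commutative rings. When $X=[0,1]$, it is not.

In general, the functions determined in this way form the smallest (von Neumann) regular ring $G(X)$ between $C(X)$ and $\R^X$. Each of them is continuous on $X_\delta$, the space obtained from $X$ by declaring all $G_\delta$-sets open. Henriksen, Raphael and Woods~\cite{HRW02} initiated the study of the spaces satisfying $G(X)=C(X_\delta)$, called \emph{RG-spaces}. Equivalently, these are the spaces for which $C(X)\into C(X_\delta)$ is an epimorphism.

A compact space is an RG-space precisely when it is scattered of finite Cantor--Bendixson index~\cite{HRW02}, and the latter condition remains necessary for pseudocompact spaces~\cite{HRW05}. It has two aspects: a finite bound on the complexity of the space, and an abundance of isolated points. It cannot be necessary in general, since every P-space is an RG-space. However, each aspect has a natural substitute for arbitrary spaces, which leads to the following questions (see Section~\ref{s:prelim} for the definitions, and the paragraph ``Related work'' for their history).
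\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:finite} Does every RG-space have finite Krull $z$-dimension, and finite regularity degree?
\item\label{q:points} Does every RG-space have an almost P-point?
\end{enumerate}
We answer~\ref{q:finite} in the affirmative and~\ref{q:points} in the negative, both in ZFC.

Section~\ref{s:prelim} contains the background material. In Section~\ref{s:degree} we show that the two halves of~\ref{q:finite} are the same question: every space $X$ satisfies
\[
\rg(X)=\dim_z(X)+1
\]
(Theorem~\ref{t:degree}). In Section~\ref{s:chains} we prove that, for any ring epimorphism into a regular ring with a $\sigma$-complete algebra of idempotents, the chains of contracted prime ideals have bounded length (Theorem~\ref{t:chains}). This answers~\ref{q:finite}, and yields a characterisation of RG-spaces by stratifications of uniformly bounded length (Theorem~\ref{t:RG-finite}).

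In Section~\ref{s:almost-P} we construct a realcompact RG-space that is covered by nowhere dense zero-sets, thus answering~\ref{q:points} (Theorem~\ref{t:no-almost-P}). For spaces whose points are $G_\delta$-sets, the situation is different. We show in Section~\ref{s:measurable} that the existence of a counterexample of this kind is equiconsistent with that of a measurable cardinal (Theorem~\ref{t:measurable}). Finally, the examples in Section~\ref{s:examples} show that every finite dimension occurs, and that finite dimension does not characterise RG-spaces.

\subsubsection*{Related work}
The closest earlier work is that of Raphael and Woods~\cite{RW06}. They proved that an RG-space has a dense set of almost P-points if $X_\delta$ is Lindel\"of, or if the continuum hypothesis holds and $C(X)$ has small cardinality. They also characterised the pseudocompact spaces, and the metric spaces, of finite regularity degree. The finiteness of the $z$-dimension of RG-spaces is asserted in \emph{op.~cit.}, but Abohalfya~\cite{Abo10} found an error in the proof, recovered the result under additional hypotheses, and recorded the general statement as open. To our knowledge, both~\ref{q:finite} and~\ref{q:points} have remained open since. The $z$-dimension of compact spaces was computed by Mart\'inez and Zenk~\cite{MZ05}. The lower bound on the consistency strength in Theorem~\ref{t:measurable} is an application of a theorem of Kunen, Szyma\'nski and Tall~\cite{KST86}.

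\section{Preliminaries}\label{s:prelim}

Rings are commutative and unital, and spaces are non-empty and Tychonoff. We write $Z(a)$ for the zero-set of a function $a\in C(X)$. Our reference for rings of continuous functions is~\cite{GJ60}, and for set theory it is~\cite{Jec03}.

\subsection{Regular rings of functions}\label{s:regular}
A \emph{quasi-inverse} of an element $a$ of a ring is an element $a^*$ such that $aa^*a=a$ and $a^*aa^*=a^*$. An element has at most one quasi-inverse, so homomorphisms preserve those that exist. A ring is \emph{regular} if each of its elements has a quasi-inverse. In $\R^X$, the function $a^*$ equals $1/a$ where $a\neq 0$, and vanishes elsewhere.

The smallest regular subring $G(X)$ of $\R^X$ containing $C(X)$ consists of the sums
\begin{equation}\label{eq:sum}
f=\sum_{j=1}^n a_jb_j^*, \qquad a_j,b_j\in C(X);
\end{equation}
see~\cite{HRW02}. We recall the reason, as the notation will be used later. These sums form a ring because $b^*c^*=(bc)^*$. For $J\subseteq\{1,\dots,n\}$, set
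\begin{equation}\label{eq:aJ}
b_J\coloneqq\prod_{j\in J}b_j, \qquad a_J\coloneqq\sum_{j\in J}a_j\,b_{J\setminus\{j\}}.
\end{equation}
Then $f=a_J/b_J$ on the support of the idempotent $e_J\coloneqq\prod_{j\in J}b_jb_j^*\prod_{j\notin J}(1-b_jb_j^*)$, and so $f^*=\sum_Je_Jb_Ja_J^*$ is again a sum of the same form.

Note that the function in eq.~\eqref{eq:sum} is continuous at every point outside the boundaries of the sets $Z(b_j)$. Thus, every member of $G(X)$ is continuous on a dense open set.

\begin{definition}
The \emph{regularity degree} $\rg(f)$ of $f\in G(X)$ is the least $n$ for which $f$ can be written as in eq.~\eqref{eq:sum}. The \emph{regularity degree of $X$} is
\[
\rg(X)\coloneqq\sup\{\rg(f)\mid f\in G(X)\}\in\N\cup\{\infty\}.
\]
\end{definition}

\begin{lemma}\label{l:cozero}
Let $c\in C(X)$. If $h\in\R^X$ vanishes on $Z(c)$ and its restriction to $X\setminus Z(c)$ is continuous, then $h=ab^*$ for some $a,b\in C(X)$.
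\end{lemma}

\begin{proof}
Take $a\coloneqq ch/(1+h^2)$ and $b\coloneqq c/(1+h^2)$. These functions are continuous at the points of $Z(c)$ because $|a|,|b|\leq|c|$.
\end{proof}

The ring $G(X)$ can also be described in terms of epimorphisms. The equivalence of the first two items below is classical; cf.~\cite{Sto68,HRW02}.

\begin{proposition}\label{p:epi}
The following statements are equivalent for any regular ring $R$ with $C(X)\subseteq R\subseteq\R^X$:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:G} $R=G(X)$;
\item\label{i:epi} $C(X)\into R$ is an epimorphism of rings;
\item\label{i:epi-red} $C(X)\into R$ is an epimorphism in the category of reduced rings.
\end{enumerate}
\end{proposition}

\begin{proof}
The implication \ref{i:G} $\IMP$ \ref{i:epi} holds because homomorphisms preserve quasi-inverses, and \ref{i:epi} $\IMP$ \ref{i:epi-red} is trivial. If~\ref{i:epi-red} holds, then $G(X)\into R$ is both epic and monic in the category of regular $\R$-algebras. Over a field of characteristic~$0$, every such morphism of regular algebras is an isomorphism \cite[\S 8]{DLR26}.
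\end{proof}

\subsection{P-spaces and RG-spaces}
A space is a \emph{P-space} if its $G_\delta$-sets are open. In that case, its continuous real functions are locally constant and form a regular ring, and its clopen sets are closed under countable unions. For any space $X$, the $G_\delta$-sets of $X$ form a base of a P-space $X_\delta$. Hence, $G(X)\subseteq C(X_\delta)$.

\begin{definition}
A space $X$ is an \emph{RG-space} if $G(X)=C(X_\delta)$.
\end{definition}

A point $x$ is a \emph{P-point} if every zero-set containing $x$ is a neighbourhood of $x$, and an \emph{almost P-point} if every zero-set containing $x$ has non-empty interior.

\subsection{Prime $z$-filters}\label{s:filters}
By a \emph{$z$-filter} on $X$ we mean a filter, possibly improper, in the distributive lattice of zero-sets of $X$. Prime $z$-filters are proper by definition, and they form a poset isomorphic to that of the prime $z$-ideals of $C(X)$ \cite[Chapter~2]{GJ60}.

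\begin{definition}
The \emph{(Krull) $z$-dimension} $\dim_z(X)\in\N\cup\{\infty\}$ is the supremum of the lengths $d$ of the chains $\F_0\subsetneq\dots\subsetneq\F_d$ of prime $z$-filters on $X$.
\end{definition}

Every proper $z$-filter $\D$ is contained in a prime one, and every prime $z$-filter containing $\D$ contains one that is minimal over $\D$. We shall need the usual property of minimal primes.

\begin{lemma}\label{l:minimal}
Let $\F$ be a prime $z$-filter that is minimal over a $z$-filter $\D$. For every $Z\in\F$, there is a zero-set $Z'\notin\F$ such that $Z\cup Z'\in\D$.
\end{lemma}

\begin{proof}
Otherwise, $\D$ is disjoint from the lattice ideal generated by $Z$ and the zero-sets outside $\F$. The prime filter theorem then gives a prime $z$-filter that contains $\D$ and is contained in $\F\setminus\{Z\}$.
\end{proof}

Given a prime $z$-filter $\F$, we say that a property of points of $X$ holds \emph{$\F$-generically} if it holds throughout $Z\setminus W$, for some zero-sets $Z\in\F$ and $W\notin\F$. Sets of this form are non-empty and closed under finite intersections. A function $a\in C(X)$ is $\F$-generically zero if $Z(a)\in\F$, and $\F$-generically non-zero otherwise.

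\section{Regularity degree and $z$-dimension}\label{s:degree}

The main result of this section (Theorem~\ref{t:degree} below) computes the regularity degree of an arbitrary space. We start with the lower bound. The idea is that, along a chain of prime $z$-filters, a summand $ab^*$ can be responsible for at most one discontinuity.

\begin{proposition}\label{p:lower}
If $\F_0\subsetneq\dots\subsetneq\F_d$ are prime $z$-filters on $X$, then $\rg(X)\geq d+1$.
\end{proposition}

\begin{proof}
For $1\leq k\leq d$, choose $c_k\in C(X)$ with $Z(c_k)\in\F_k\setminus\F_{k-1}$, and let
\[
f\coloneqq1+\sum_{k=1}^d(1-c_kc_k^*)\in G(X).
\]
For each $i$, the equality $f=i+1$ holds $\F_i$-generically. Suppose that $f$ is written as in eq.~\eqref{eq:sum}, and put $J_i\coloneqq\{j\mid Z(b_j)\notin\F_i\}$, so that $J_0\supseteq\dots\supseteq J_d$. In the notation of eq.~\eqref{eq:aJ}, the equality $f=a_{J_i}/b_{J_i}$ holds $\F_i$-generically. Therefore,
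\[
Z\bigl(a_{J_i}-(i+1)b_{J_i}\bigr)\in\F_i \quad\text{and}\quad Z(b_{J_i})\notin\F_i.
\]
Since $a_\emptyset=0$ and $b_\emptyset=1$, it follows that $J_d\neq\emptyset$. Moreover, if $J_{i-1}=J_i=J$, then $\F_i$ contains both $Z(a_J-ib_J)$ and $Z(a_J-(i+1)b_J)$, and hence $Z(b_J)$, which is impossible. Thus, $J_0\supsetneq\dots\supsetneq J_d\neq\emptyset$, and so $n\geq d+1$.
\end{proof}

For the upper bound, we put the members of $G(X)$ into a normal form.

\begin{definition}
A \emph{stratification of length $n$} of a function $f\in\R^X$ is a chain of cozero-sets
\[
\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_n=X,
\]
together with continuous functions $h_k\colon U_k\to\R$ such that $f=h_k$ on $U_k\setminus U_{k-1}$, for $1\leq k\leq n$.
\end{definition}

\begin{lemma}\label{l:strat}
If $f$ has a stratification of length $n$, then $f\in G(X)$ and $\rg(f)\leq n$.
\end{lemma}

\begin{proof}
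Let $h_{n+1}\coloneqq0$, and let $f_k$ be equal to $h_k-h_{k+1}$ on $U_k$ and to $0$ elsewhere. By Lemma~\ref{l:cozero}, each $f_k$ is of the form $ab^*$. On $U_k\setminus U_{k-1}$, the sum $f_1+\dots+f_n$ telescopes to $h_k$. Hence, it is equal to $f$.
\end{proof}

We construct stratifications by iterating a derivative on $z$-filters. This is in the spirit of the description of Krull dimension by boundaries~\cite{CLR05}, which was applied to $z$-ideals in~\cite{MZ05}. Fix $f\in G(X)$, written as in eq.~\eqref{eq:sum}. For zero-sets $Z$ and $W$, write $Z\rhd W$ if some continuous function on $X\setminus W$ agrees with $f$ on $Z\setminus W$. Given a $z$-filter $\D$, set
\[
\D'\coloneqq\{W\mid Z\rhd W\text{ for some }Z\in\D\}.
\]

\begin{lemma}\label{l:derivative}
The following statements hold for every $z$-filter $\D$:
\begin{enumerate}[label=(\roman*)]
\item\label{i:filter} $\D'$ is a $z$-filter containing $\D$;
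\item\label{i:escapes} no prime $z$-filter that is minimal over $\D$ contains $\D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:filter} We have $Z\rhd Z$ for all $Z$, and the relation $Z\rhd W$ is preserved by shrinking $Z$ and enlarging $W$. So, it is enough to show that $Z\rhd W_1$ and $Z\rhd W_2$ imply $Z\rhd W_1\cap W_2$. Let $h_1,h_2$ be the witnessing functions, write $W_i=Z(c_i)$ with $c_i\geq0$, and put
\[
p_1\coloneqq\max(2c_1-c_2,0),\qquad p_2\coloneqq\max(2c_2-c_1,0).
\]
On $U\coloneqq X\setminus(W_1\cap W_2)$ we have $p_1+p_2\geq c_1+c_2>0$. As $p_i$ vanishes on a neighbourhood of $U\cap W_i$, the product $p_ih_i$ extends by zero to a continuous function on $U$. The function $(p_1h_1+p_2h_2)/(p_1+p_2)$ is then continuous on $U$, and agrees with $f$ on $Z\cap U$.

\ref{i:escapes} Let $\F$ be minimal over $\D$, and put $J\coloneqq\{j\mid Z(b_j)\notin\F\}$. The zero-set $Z\coloneqq\bigcap_{j\notin J}Z(b_j)$ belongs to $\F$. By Lemma~\ref{l:minimal}, there is $Z'\notin\F$ with $Z\cup Z'\in\D$. Since $\F$ is prime, it does not contain $W\coloneqq Z'\cup Z(b_J)$. The function $a_J/b_J$ is continuous on $X\setminus W$, and agrees with $f$ on $(Z\cup Z')\setminus W\subseteq Z\setminus Z(b_J)$. Therefore, $W\in\D'\setminus\F$.
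\end{proof}

\begin{proposition}\label{p:upper}
If $\dim_z(X)<n<\infty$, then every $f\in G(X)$ has a stratification of length~$n$.
\end{proposition}

\begin{proof}
Let $\D_0\coloneqq\{X\}$ and $\D_{k+1}\coloneqq\D_k'$. Suppose that $\D_n$ is proper, and choose a prime $z$-filter $\F_n\supseteq\D_n$. For $k=n,\dots,1$, choose a prime $z$-filter $\F_{k-1}\subseteq\F_k$ that is minimal over $\D_{k-1}$. By Lemma~\ref{l:derivative}\ref{i:escapes}, $\F_{k-1}$ does not contain $\D_k$, and so $\F_{k-1}\neq\F_k$. This contradicts $\dim_z(X)<n$.

Hence, $\emptyset\in\D_n$. That is, there are zero-sets
\[
X=Z_0\rhd Z_1\rhd\dots\rhd Z_n=\emptyset.
\]
Let $U_k\coloneqq X\setminus(Z_k\cup\dots\cup Z_n)$. Then $U_k\subseteq X\setminus Z_k$ and $U_k\setminus U_{k-1}\subseteq Z_{k-1}\setminus Z_k$. Restricting a witness of $Z_{k-1}\rhd Z_k$ to $U_k$, for each $k$, we obtain the required stratification.
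\end{proof}

\begin{theorem}\label{t:degree}
The following statements are equivalent for any space $X$ and any integer $n\geq1$:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:dim} $\dim_z(X)<n$;
\item\label{i:strat} every member of $G(X)$ has a stratification of length $n$;
\item\label{i:rg} $\rg(X)\leq n$.
\end{enumerate}
In particular, $\rg(X)=\dim_z(X)+1$.
\end{theorem}

\begin{proof}
The implications \ref{i:dim} $\IMP$ \ref{i:strat}, \ref{i:strat} $\IMP$ \ref{i:rg} and \ref{i:rg} $\IMP$ \ref{i:dim} follow, respectively, from Proposition~\ref{p:upper}, Lemma~\ref{l:strat} and Proposition~\ref{p:lower}.
\end{proof}

\section{Epimorphisms and chains of prime ideals}\label{s:chains}

We now show that RG-spaces have finite $z$-dimension. The only feature of the regular ring $C(X_\delta)$ that matters here is that its idempotents admit countable joins. We exploit it through the following boundedness property, which is of a well-known type; cf.~\cite{Kop77,Cor06}. We include a proof.

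\begin{lemma}\label{l:bounded}
Let $B$ be a $\sigma$-complete Boolean algebra, and let $\ell\colon B\to\N$ satisfy $\ell(\neg e)=\ell(e)$ and $\ell(e\wedge e')\leq\ell(e)+\ell(e')$ for all $e,e'\in B$. Then $\ell$ is bounded.
\end{lemma}

\begin{proof}
Call $e$ \emph{large} if $\ell$ is unbounded on $\{d\mid d\leq e\}$. The hypotheses imply $\ell(e\vee e')\leq\ell(e)+\ell(e')$. Hence, if a join of two elements is large, so is one of them.

Let $e$ be large and let $n\in\N$. Choose $d\leq e$ with $\ell(d)\geq n+\ell(e)$, and put $d'\coloneqq e\wedge\neg d$. Since $d=e\wedge\neg d'$, we also have $\ell(d')\geq n$. One of $d,d'$ is large. Thus, $e$ is the disjoint join of a large element and an element on which $\ell$ is at least $n$.

Suppose that $1$ is large. Iterating the previous step, we find pairwise disjoint elements $d_n$ with $\ell(d_n)\geq n$. Partition $\N$ into infinite sets $N_k$, for $k\in\N$. The elements $e_k\coloneqq\bigvee_{n\in N_k}d_n$ are large and pairwise disjoint. Choose $t_k\leq e_k$ with $\ell(t_k)\geq k+\ell(e_k)$, and let $t\coloneqq\bigvee_kt_k$. As $t\wedge e_k=t_k$, we get $\ell(t)\geq k$ for all $k$, a contradiction.
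\end{proof}

\begin{theorem}\label{t:chains}
Let $\phi\colon A\to R$ be an epimorphism of rings. If $R$ is regular and its Boolean algebra of idempotents is $\sigma$-complete, then there is a finite bound on the lengths of the chains in the image of $\Spec R\to\Spec A$.
\end{theorem}

\begin{proof}
As $R$ is regular, its prime ideals are maximal and $\Spec R$ is a Stone space. Its algebra $B$ of clopen sets is isomorphic to the algebra of idempotents of $R$, and contains $V(r)\coloneqq\{\mathfrak m\mid r\in\mathfrak m\}$ for every $r\in R$.

The map $\Spec R\to\Spec A$ is injective. Indeed, if $\mathfrak m$ and $\mathfrak n$ have the same contraction $\mathfrak p$, we can amalgamate the fields $R/\mathfrak m$ and $R/\mathfrak n$ over the residue field of $\mathfrak p$. This gives two homomorphisms, with kernels $\mathfrak m$ and $\mathfrak n$, that agree on $A$ and hence coincide. We can therefore partially order $\Spec R$ by inclusion of contractions.

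For $E\in B$ and a chain $\mathfrak m_0<\dots<\mathfrak m_k$, count the indices $i$ such that exactly one of $\mathfrak m_{i-1},\mathfrak m_i$ belongs to $E$. Let $\ell(E)$ be the supremum of these numbers over all finite chains. Then $\ell$ is invariant under complementation, and $\ell(E\cap E')\leq\ell(E)+\ell(E')$. For $a\in A$, the set $V(\phi(a))$ is upward closed, so $\ell(V(\phi(a)))\leq1$. By injectivity, these sets separate the points of $\Spec R$, and so they generate $B$. It follows that $\ell$ takes only finite values. By Lemma~\ref{l:bounded}, it is bounded by some $N\in\N$.

Finally, given a chain $\mathfrak m_0<\dots<\mathfrak m_k$, there is a clopen set $E$ that contains $\mathfrak m_i$ just when $i$ is even. Hence, $k\leq\ell(E)\leq N$.
\end{proof}

We can now answer~\ref{q:finite}.

\begin{theorem}\label{t:RG-finite}
Every RG-space has finite $z$-dimension and finite regularity degree. Moreover, the following statements are equivalent for any space $X$:
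\begin{enumerate}[label=(\arabic*)]
\item\label{i:RG} $X$ is an RG-space;
\item\label{i:uniform} there is $n\in\N$ such that every $f\in C(X_\delta)$ has a stratification of length~$n$.
\end{enumerate}
When they hold, the least such $n$ is $\dim_z(X)+1$.
\end{theorem}

\begin{proof}
We first check that every prime $z$-ideal $\mathfrak p$ of $C(X)$ is the contraction of a prime ideal of $G(X)$. Let $\F$ be the corresponding prime $z$-filter. The members of $G(X)$ that are $\F$-generically zero form an ideal whose intersection with $C(X)$ is~$\mathfrak p$. This ideal is disjoint from the multiplicative set $C(X)\setminus\mathfrak p$, so it extends to a prime ideal lying over $\mathfrak p$.

If $X$ is an RG-space, the idempotents of $G(X)=C(X_\delta)$ correspond to the clopen subsets of the P-space $X_\delta$, which form a $\sigma$-algebra. By Proposition~\ref{p:epi} and Theorem~\ref{t:chains}, $\dim_z(X)$ is finite. The finiteness of $\rg(X)$, the implication \ref{i:RG} $\IMP$ \ref{i:uniform}, and the last assertion now follow from Theorem~\ref{t:degree}. The implication \ref{i:uniform} $\IMP$ \ref{i:RG} follows from Lemma~\ref{l:strat}.
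\end{proof}

\section{RG-spaces and almost P-points}\label{s:almost-P}

In this section we construct an RG-space without almost P-points (Theorem~\ref{t:no-almost-P}). Its points form a tree of injective transfinite sequences of reals. We first define the P-space that will serve as $X_\delta$, and show that each of its continuous functions depends on a bounded set of coordinates. We then coarsen the topology, so that every sequence becomes a limit of arbitrarily long ones.

Let $\cont\coloneqq2^{\aleph_0}$ and $\kappa\coloneqq\cont^+$. We write $\fl{t}$ for the integer part of $t\in[0,\infty]$, with the convention that $\fl{\infty}=\infty$.

\begin{definition}\label{d:tree}
Throughout this section, $X$ is the set of functions $x\colon\kappa\to[0,\infty]$ satisfying the following conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{i:monotone} the map $\alpha\mapsto\fl{x(\alpha)}$ is non-decreasing and has finite range;
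\item\label{i:injective} $x$ takes no finite value more than once.
\end{enumerate}
\end{definition}

Since $\kappa>\cont$, condition~\ref{i:injective} forces each $x\in X$ to take the value $\infty$. By~\ref{i:monotone}, there is then an ordinal $|x|<\kappa$ such that $x(\alpha)$ is finite precisely when $\alpha<|x|$, and the finite values of $x$ are bounded. For $\beta<\kappa$, let $x\cut\beta\in X$ be the function that agrees with $x$ below $\beta$ and is equal to $\infty$ from $\beta$ on.

Let $P$ denote the set $X$ equipped with the topology whose basic open sets are
\[
[x,S]\coloneqq\{y\in X\mid y(\alpha)=x(\alpha)\text{ for all }\alpha\in S\},
\]
for $x\in X$ and $S\subseteq\kappa$ countable. This is a P-space. The next proof is modelled on the classical pressing-down argument for continuous functions on $\omega_1$.

\begin{lemma}\label{l:pressing}
For every $f\in C(P)$, there is $\beta<\kappa$ such that $f(x)=f(x\cut\beta)$ for all $x\in X$.
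\end{lemma}

\begin{proof}
Suppose not. For each $\beta<\kappa$, choose $x_\beta$ with $f(x_\beta)\neq f(x_\beta\cut\beta)$. As $f$ is locally constant, there is a countable set $S_\beta\subseteq\kappa$ such that $f$ is constant on each of $[x_\beta,S_\beta]$ and $[x_\beta\cut\beta,S_\beta]$.

If $\beta$ has uncountable cofinality, then $S_\beta\cap\beta$ is bounded in $\beta$. By Fodor's lemma, there is $\beta_0<\kappa$ such that $S_\beta\cap\beta\subseteq\beta_0$ for unboundedly many $\beta$. There are at most $\cont^{\aleph_0}=\cont$ functions from countable subsets of $\beta_0$ to $[0,\infty]$. Hence, there is an unbounded set $T\subseteq\kappa$ such that neither $S_\beta\cap\beta$, nor the restriction of $x_\beta$ to this set, depends on $\beta\in T$.

Choose $\beta<\gamma$ in $T$ with $S_\beta\subseteq\gamma$. The three points $x_\beta\cut\beta$, $x_\beta\cut\gamma$ and $x_\gamma\cut\gamma$ agree on $S_\gamma\cap\gamma=S_\beta\cap\beta$, and are equal to $\infty$ on $S_\gamma\setminus\gamma$. So, they all lie in $[x_\gamma\cut\gamma,S_\gamma]$. Furthermore, $x_\beta\cut\gamma\in[x_\beta,S_\beta]$. Therefore,
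\[
f(x_\beta)=f(x_\beta\cut\gamma)=f(x_\beta\cut\beta),
\]
contradicting the choice of $x_\beta$.
\end{proof}

Next, we define the topology of $X$. Let $x\in X$, let $\beta<\kappa$, and let $m\in\N$ be greater than all finite values of $x$. Write $E(x,m,\beta)$ for the set of those $y\in X$ that agree with $x$ below $|x|$ and, for some integer $n\geq m$, satisfy
\[
\fl{y(\alpha)}=n\quad\text{whenever }|x|\leq\alpha\leq\beta.
\]
This set is non-empty, because $\beta+1$ can be mapped injectively into the interval $[m,m+1)$. It shrinks as $m$ and $\beta$ increase. Thus, for fixed $x$, the sets $E(x,m,\beta)$ generate a proper filter $\mathcal N_x$ on $X$. Observe that, for every $y\in E(x,m,\beta)$:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:finite} if $x(\beta)<\infty$, then $y$ agrees with $x$ at all coordinates $\alpha\leq\beta$;
\item\label{E:infinite} if $x(\beta)=\infty$, then $m\leq y(\beta)<\infty$.
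\end{enumerate}

\begin{definition}
A function $g\in C(P)$ is \emph{admissible} if it converges to $g(x)$ along $\mathcal N_x$, for every $x\in X$. We equip $X$ with the coarsest topology that makes all admissible functions continuous.
\end{definition}

By construction, $\mathcal N_x$ converges to $x$ in $X$. For $\beta<\kappa$, set
\[
c_\beta(x)\coloneqq\frac1{1+x(\beta)}\in[0,1],\qquad Z_\beta\coloneqq\{x\in X\mid x(\beta)=\infty\},
\]
so that $Z_\beta$ is the set on which $c_\beta$ vanishes. Let $C_\beta$ be the subring of $C(P)$ formed by the functions that depend only on the coordinates $\alpha\leq\beta$.

\begin{lemma}\label{l:admissible}
If $h\in C_\beta$ is bounded, then $c_\beta h$ is admissible. Consequently, $X$ is a Tychonoff space, each $Z_\beta$ is a zero-set of $X$, and $X_\delta=P$.
\end{lemma}

\begin{proof}
Clearly, $c_\beta h\in C_\beta$. If $x\notin Z_\beta$ then, by~\ref{E:finite}, $c_\beta h$ takes the same value throughout $E(x,m,\beta)$ as at $x$. If $x\in Z_\beta$, then $c_\beta h$ vanishes at $x$, and $|c_\beta h|\leq(1+m)^{-1}\sup|h|$ on $E(x,m,\beta)$ by~\ref{E:infinite}. This proves the first assertion.

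In particular, the functions $c_\beta$ are continuous on $X$. They separate points, so $X$ is Tychonoff, and they show that each $[x,S]$ is a $G_\delta$-set of $X$. Conversely, every open set of $X$ is open in the P-space $P$, and hence so is every $G_\delta$-set.
\end{proof}

\begin{proposition}\label{p:tree-RG}
The space $X$ is an RG-space, and $\rg(X)\leq2$.
\end{proposition}

\begin{proof}
Let $f\in C(X_\delta)=C(P)$. By Lemma~\ref{l:pressing}, $f\in C_\beta$ for some $\beta$. Define $r\colon X\to X$ by
\[
r(x)(\alpha)\coloneqq\begin{cases}x(\alpha)&\text{if }x(\alpha)<\fl{x(\beta)},\\ \infty&\text{otherwise.}\end{cases}
\]
By Definition~\ref{d:tree}\ref{i:monotone}, the first case occurs on an initial segment of $\kappa$, so $r(x)$ does belong to $X$. Since $r(x)(\alpha)$ depends only on $x(\alpha)$ and $x(\beta)$, the map $r$ is continuous on $P$, and $g\coloneqq f\circ r$ belongs to $C_\beta$. Moreover, $r$ is the identity on $Z_\beta$.

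We claim that $g$ is admissible. At points $x\notin Z_\beta$, the required convergence follows from~\ref{E:finite}. Suppose that $x\in Z_\beta$, i.e.\ $|x|\leq\beta$. Let $y\in E(x,m,\beta)$ and put $n\coloneqq\fl{y(\beta)}\geq m$. For $\alpha<|x|$ we have $y(\alpha)=x(\alpha)<n$, whereas for $\alpha\geq|x|$ we have $y(\alpha)\geq\fl{y(|x|)}=n$. Hence, $r(y)=x=r(x)$, and so $g(y)=g(x)$. This proves the claim.

The function $h\coloneqq f-g$ belongs to $C_\beta$ and vanishes on $Z_\beta$. By Lemma~\ref{l:admissible},
\[
a\coloneqq c_\beta\cdot\frac{h}{1+h^2}\qquad\text{and}\qquad b\coloneqq c_\beta\cdot\frac1{1+h^2}
\]
are continuous on $X$. We conclude that $f=g+ab^*$ with $g,a,b\in C(X)$.
\end{proof}

\begin{proposition}\label{p:realcompact}
The space $X$ is realcompact.
\end{proposition}

\begin{proof}
We must show that every ring homomorphism $\phi\colon C(X)\to\R$ is the evaluation at a point. The zero-sets of the members of $\ker\phi$ have the countable intersection property \cite[5.14]{GJ60}. So, on any countable subset of $C(X)$, the map $\phi$ agrees with the evaluation at some point.

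Define $z\colon\kappa\to[0,\infty]$ by $(1+z(\beta))^{-1}=\phi(c_\beta)$. Then $z$ agrees with a member of $X$ on any given countable subset of $\kappa$. A failure of either condition in Definition~\ref{d:tree} would be witnessed on a countable set, hence $z\in X$.

Now let $g\in C(X)$, and choose a countable set $S$ such that $g$ is constant on $[z,S]$. There is $x\in X$ with $g(x)=\phi(g)$ and $c_\beta(x)=\phi(c_\beta)$ for all $\beta\in S$. Then $x\in[z,S]$, and so $\phi(g)=g(z)$.
\end{proof}

\begin{theorem}\label{t:no-almost-P}
There is a realcompact RG-space, of $z$-dimension $1$ and regularity degree $2$, that has no almost P-points.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:tree-RG} and~\ref{p:realcompact}, $X$ is a realcompact RG-space with $\rg(X)\leq2$. By~\ref{E:finite} and~\ref{E:infinite}, the set $X\setminus Z_\beta$ belongs to $\mathcal N_x$ for all $x$ and $\beta$. As $\mathcal N_x$ converges to $x$, this set is dense. Thus, each zero-set $Z_\beta$ has empty interior. Since $x\in Z_{|x|}$, no point $x$ is an almost P-point.

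A function of the form $ab^*$ is non-zero exactly on an open set, so the characteristic function of the non-empty set $Z_0$ is not of this form. Hence, $\rg(X)=2$, and $\dim_z(X)=1$ by Theorem~\ref{t:degree}.
\end{proof}

\begin{remark}
In particular, an RG-space need not have any P-points, and so it need not be SP-scattered in the sense of~\cite{HRW07}. Because $X$ is realcompact, almost P-points cannot be recovered by passing to the Hewitt realcompactification. We do not know whether there is a Lindel\"of example.
\end{remark}

\section{A set-theoretic perspective}\label{s:measurable}

We return to the inclusion $C(X)\into\R^X$ considered in the Introduction. By Proposition~\ref{p:epi}, it is an epimorphism if, and only if, $G(X)=\R^X$; that is, precisely when $X$ is an RG-space whose points are $G_\delta$-sets. In such a space, the almost P-points are the isolated points. We shall see that, for this class of spaces, a negative answer to~\ref{q:points} has large cardinal strength.

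Write $\RO(\R^\lambda)$ for the complete Boolean algebra of regular open subsets of $\R^\lambda$. For infinite $\lambda$, this is the Cohen algebra on $\lambda$ generators, i.e.\ the completion of the poset $\Fn(\lambda,2)$ of finite partial functions from $\lambda$ to $2$. It satisfies the countable chain condition. The next lemma is a standard computation going back to Prikry~\cite{Pri70}; see~\cite{For13} for a general form.

\begin{lemma}\label{l:cohen}
Let $\theta$ be a measurable cardinal. After adding $\theta$ Cohen reals, there is a surjective homomorphism of Boolean $\sigma$-algebras $\pi\colon\mathcal P(\theta)\to\RO(\R^\lambda)$, with $\lambda=2^\theta$, that sends all singletons to $0$.
\end{lemma}

\begin{proof}
Let $j\colon V\to M$ be the ultrapower by a normal measure on $\theta$. The set $\Lambda\coloneqq j(\theta)\setminus\theta$ has cardinality $2^\theta$ \cite[Chapter~17]{Jec03}. Let $\Gamma\colon\theta\to2$ be generic for $\Fn(\theta,2)$; this forcing preserves cardinals and the value of $2^\theta$. We have $j(\Fn(\theta,2))\cong\Fn(\theta,2)\times\Fn(\Lambda,2)$, and $j$ fixes each condition in $\Fn(\theta,2)$. So, whenever $\Delta\colon\Lambda\to2$ is generic over $V[\Gamma]$, the map $j$ lifts to an elementary embedding $\hat\jmath\colon V[\Gamma]\to M[\Gamma\cup\Delta]$ with $\hat\jmath(\Gamma)=\Gamma\cup\Delta$.

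In $V[\Gamma]$, let $\pi(A)$ be the truth value of ``$\theta\in\hat\jmath(A)$'' in the completion of $\Fn(\Lambda,2)$. As $\hat\jmath$ has critical point $\theta$, the map $\pi$ is a $\sigma$-homomorphism that sends singletons to~$0$. Each $\eta\in\Lambda$ is of the form $j(s)(\theta)$ for some $s\colon\theta\to\theta$ in $V$, and then $\pi(\{\alpha\mid\Gamma(s(\alpha))=1\})$ is the truth value of ``$\Delta(\eta)=1$''. By the countable chain condition, these truth values generate the completion as a $\sigma$-algebra. Hence, $\pi$ is surjective.
\end{proof}

The following construction is a variant of the familiar way of obtaining irresolvable spaces from independent families; cf.~\cite{KST86}. The additional step is to alter each coordinate on a null set, so that all functions on null sets acquire continuous extensions.

\begin{proposition}\label{p:crowded}
Let $X$ be an infinite set and $\lambda=2^{|X|}$. Suppose there is a surjective $\sigma$-homomorphism $\pi\colon\mathcal P(X)\to\RO(\R^\lambda)$ that sends all singletons to $0$. Then $X$ carries a Tychonoff topology without isolated points such that $G(X)=\R^X$.
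\end{proposition}

\begin{proof}
Call a set $N\subseteq X$ \emph{null} if $\pi(N)=0$, and write $t_\xi$, for $\xi<\lambda$, for the coordinate functions of $\R^\lambda$. For each $\xi$, there is $u_\xi\colon X\to\R$ such that
\begin{equation}\label{eq:coordinates}
\pi(\{u_\xi<q\})=\{t_\xi<q\}\quad\text{for all rational }q.
\end{equation}
Indeed, choose sets $A_q$ with $\pi(A_q)=\{t_\xi<q\}$. The infimum of $\{q\mid x\in A_q\}$ is finite for all $x$ outside a null set. Let $u_\xi(x)$ be this infimum when it is finite, and $0$ otherwise.

There are at most $\lambda$ pairs $(N,g)$ with $N$ null and $g\colon N\to\R$. List them as $(N_\xi,g_\xi)$, for $\xi<\lambda$, allowing repetitions. Let $v_\xi$ be equal to $g_\xi$ on $N_\xi$, and to $u_\xi$ elsewhere. Then eq.~\eqref{eq:coordinates} also holds for $v_\xi$. The map $v\coloneqq(v_\xi)_\xi\colon X\to\R^\lambda$ is injective, because two-element sets are null. We give $X$ the topology that makes $v$ an embedding.

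From eq.~\eqref{eq:coordinates}, taking complements and countable joins, we get $\pi(\{v_\xi>q\})=\{t_\xi>q\}$. Therefore, $\pi(v^{-1}(W))=W$ for every basic open box $W\subseteq\R^\lambda$ with rational endpoints. This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item No non-empty open subset of $X$ is null. In particular, $X$ has no isolated points.
\item\label{i:almost-open} Every subset of $X$ differs from an open set by a null set, since every element of $\RO(\R^\lambda)$ is a countable join of such boxes.
\item\label{i:null-zero} Every null set $N$ is contained in a null zero-set. Just take $Z(v_\xi)$, where $(N_\xi,g_\xi)=(N,0)$; it is null because the join of $\{t_\xi<0\}$ and $\{t_\xi>0\}$ is $1$.
\end{enumerate}

Let $f\in\R^X$. Applying~\ref{i:almost-open} to the preimages under $f$ of the rational open intervals, we find a null set $Z$ such that the restriction of $f$ to $X\setminus Z$ is continuous. By~\ref{i:null-zero}, we can assume that $Z$ is a zero-set. Choose $\eta$ with $(N_\eta,g_\eta)=(Z,f|_Z)$. Then $f-v_\eta$ satisfies the hypotheses of Lemma~\ref{l:cozero}, and so $f\in G(X)$.
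\end{proof}

\begin{theorem}\label{t:measurable}
The following statements are equiconsistent over ZFC:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:meas} there is a measurable cardinal;
\item\label{i:crowded} there is an RG-space whose points are $G_\delta$-sets, and which has no almost P-points;
\item\label{i:non-scattered} there is a non-scattered space $X$ such that $C(X)\into\R^X$ is an epimorphism of rings.
\end{enumerate}
\end{theorem}

\begin{proof}
If~\ref{i:meas} holds, then~\ref{i:crowded} holds in a forcing extension by Lemma~\ref{l:cohen} and Proposition~\ref{p:crowded}. The implication \ref{i:crowded} $\IMP$ \ref{i:non-scattered} follows from Proposition~\ref{p:epi}.

Let $X$ be as in~\ref{i:non-scattered}, and let $Y$ be a non-empty subspace of $X$ without isolated points. From $G(X)=\R^X$ we get $G(Y)=\R^Y$ by restriction. Hence, every real function on $Y$ is continuous on a dense open set (see Section~\ref{s:regular}). Kunen, Szyma\'nski and Tall~\cite{KST86} proved that the existence of a Hausdorff space without isolated points, on which every real function is continuous at some point, is equiconsistent with the existence of a measurable cardinal. Thus, the consistency of~\ref{i:non-scattered} implies that of~\ref{i:meas}.
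\end{proof}

\section{Examples}\label{s:examples}

\subsubsection*{Compact spaces}
By~\cite{MZ05}, a compact space has $z$-dimension less than $n$ if, and only if, its $n$-th Cantor--Bendixson derivative is empty. Theorem~\ref{t:degree} therefore shows that the regularity degree of a compact space is the least $n\in\N$ with this property, and is infinite if there is none. In particular, the ordinal space $\omega^d+1$, which is an RG-space by~\cite{HRW02}, has $z$-dimension $d$ and regularity degree $d+1$. So, the bound in Theorem~\ref{t:RG-finite} cannot be chosen independently of the space.

\subsubsection*{Countable spaces}
Finite $z$-dimension does not imply the RG property. Let $X$ be a countable regular space, without isolated points, in which every nowhere dense set is closed; see~\cite{Dou93} for a construction. All closed subsets of $X$ are zero-sets. Suppose that $\F_0\subsetneq\F_1$ are prime $z$-filters, and pick $Z\in\F_1\setminus\F_0$. The closure of $X\setminus Z$ belongs to $\F_0$, so the boundary $D$ of $Z$ belongs to $\F_1$. Every subset of $D$ is a zero-set. Hence, $D\setminus W\in\F_1$ for every zero-set $W\notin\F_1$, which shows that $\F_1$ is maximal. Thus, $\dim_z(X)\leq1$ and $\rg(X)\leq2$. However, $X_\delta$ is discrete, and an injection $X\to\N$ is nowhere continuous, so it does not belong to $G(X)$.

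\end{document}
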